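# Dependency erasure for DHOL is faithful with choice or subtypes, and not without

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependently typed higher-order logic (DHOL) is automated by erasing it to HOL. We give an erasure that preserves and reflects provability for DHOL with Hilbert choice, with predicate subtypes, or with both. This solves an open problem of Rothgang, Rabe and Benzmüller. The result is sharp: with neither feature, erasure does not reflect provability, contrary to the published soundness theorem. We also refute the soundness conjecture of Ranalter, Brown and Kaliszyk for their two erasures of choice.

## 1. Known and new results

Following [1], an erasure is *complete* if it preserves provability. It is *sound* if it reflects provability of well-typed formulas.

**Previous results.** Rothgang, Rabe and Benzmüller [1, Theorems 1 and 2] state that their erasure of DHOL to HOL is complete and sound. The case without subtypes is the one used in [2, 3] and in the TPTP language [4]. The theorem and its proof have been extended to quotients [5] and to polymorphism [6]. None of these soundness results covers choice, although HOL provers commonly assume it.

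Choice is left open in [1]. Ranalter, Brown and Kaliszyk [3] introduced a strong and a weak choice operator, each with an erasure. They gave completeness proofs and conjectured soundness. All references to [1–6] are to the arXiv versions listed at the end.

**New results.** We consider six calculi: with or without predicate subtypes, and with no choice, strong choice or weak choice. The calculus with neither feature is called *plain*. Our erasure (§2.2) is that of [1], with one missing axiom added and a new clause for choice.

**Theorem 1.** *Take any of the five non-plain calculi. Let $T$ be a well-formed theory and let $\Gamma\vdash_T F:o$. If the calculus has no choice, assume that $T$ proves that each type symbol has a nonempty instance (the convention of [1]). Then*
$$\Gamma\vdash_T F\quad\Longleftrightarrow\quad \bar\Gamma\vdash_{\bar T}\bar F\ \text{ in HOL}.$$
*If the calculus has choice, this also holds when HOL has Hilbert's $\varepsilon$ at all types.*

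**Theorem 2.** *There are a plain theory $T_0$ without axioms and a well-typed sentence $F_0$ such that HOL without choice proves the erasure of $F_0$, but plain DHOL does not prove $F_0$. This holds for our erasure and for that of [1], even if all DHOL types are assumed nonempty.*

**Theorem 3.** *Both erasures of choice in [3] are unsound.*

It follows that predicate subtypes are conservative over DHOL with choice, but not over plain DHOL.

The choice-free case of Theorem 1 is a corrected form of the main theorem of [1]. It needs a new proof, because the argument in [1] does not rely on having subtypes and would equally give the statement refuted by Theorem 2. We do not treat quotients or polymorphism.

The idea of erasure goes back to Jacobs and Melham [7]. We use logical relations [8] and, in §4.1, the partial-map classifier familiar from topos theory. The construction in §5.3 is inspired by Kripke relations of varying arity [9].

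## 2. Definitions

### 2.1 The calculi

Types and terms are
$$A::=o\mid a\,\vec t\mid \Pi x{:}A.B\mid A|_p,$$
$$t::=x\mid c\mid\lambda x{:}A.t\mid s\,t\mid\bot\mid F\Rightarrow G\mid s=_At\mid\forall x{:}A.F\mid\varepsilon x{:}A.F.$$
We define $\neg,\top,\exists$ as usual and put $F\wedge G:=\neg(F\Rightarrow\neg G)$.

A context is a list of variable declarations and assumptions. A *telescope* $\Delta=(x_1{:}A_1,\dots,x_r{:}A_r)$ has no assumptions. We write $\vec s=_\Delta\vec t$ for the conjunction of the equations $s_i=_{A_i[\vec s]}t_i$. A theory is a finite list of type symbols $a:\Pi\Delta.\mathsf{tp}$, constants and axioms.

The plain calculus has the following rules.

- **Types.** There are the usual formation rules for $o$, for $\Pi$, and for $a\,\vec t$ with $\vec t:\Delta$.
- **Typing.** There are the usual rules for variables, constants, $\lambda$, application, $\bot$, $=_A$ and $\forall$. We have $F\Rightarrow G:o$ if $F:o$ and, *under the assumption $F$*, $G:o$. If $t:A$ and $A<:B$, then $t:B$.
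- **Type equality.** The relation $\equiv$ is an equivalence and a congruence for $\Pi$, and $A\equiv B$ implies $A<:B$. The rule **(Fun)** says that if $B$ is a type in $\Gamma,\Delta$ and the equations $\vec s=_\Delta\vec t$ hold, then $B[\vec s]\equiv B[\vec t]$.
- **Validity.** There are axioms, assumptions, and classical natural deduction for $\bot,\Rightarrow,\forall$. Equality is an equivalence and a congruence for application and $\lambda$. It satisfies $\beta$ and $\eta$, and $=_o$ is logical equivalence.

The subtype rules are those of [1].

- **(S1)** $A|_p$ is a type if $p:A\to o$. From $t:A$ and $p\,t$ infer $t:A|_p$. From $t:A|_p$ infer $p\,t$.
- **(S2)** $A|_p\equiv A'|_{p'}$ if $A\equiv A'$ and $p=p'$. Moreover,
$$A\equiv A|_{\lambda x.\top},\qquad (A|_p)|_q\equiv A|_{\lambda x.\,p\,x\wedge q\,x},\qquad \Pi x{:}A.(B|_p)\equiv(\Pi x{:}A.B)|_{\lambda f.\forall x.\,p\,(f x)}.$$
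- **(S3)** If $A<:A'$, then $A|_p<:A'$. If also $p\,x\Rightarrow p'x$ for $x:A$, then $A|_p<:A'|_{p'}$. The constructor $\Pi$ is contravariant in its domain and covariant in its codomain.

For **choice**, let $F:o$ under $x:A$. As in [3], the term $\varepsilon x{:}A.F$ has type $A$ if $\exists x{:}A.F$ is provable (*strong* choice), or if $\exists x{:}A.\top$ is provable (*weak* choice). From $\exists x{:}A.F$ infer $F[\varepsilon x{:}A.F]$. We also include the congruence rule, which [3] does not list: if $A\equiv A'$, and $F=_oF'$ under $x:A$, then $\varepsilon x{:}A.F=_A\varepsilon x{:}A'.F'$.

Every rule has its *presuppositions* as further premises: the theory, the context, and the types and terms in the conclusion are well formed. Our presentation follows [2], with conversion and (Fun) stated for arbitrary terms and types. There is no nonemptiness rule, but nonemptiness may be asserted by axioms. HOL is the simply typed fragment with nonempty types.

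We freely use weakening, substitution and removal of provable assumptions. We also use the following derived rule.

> **(Eq)** If $F$ is well formed in the context $\Gamma,\Delta,\vec x=_\Delta\vec t$, and $\Gamma\vdash F[\vec t]$, then $F$ holds in that context.

For one variable, apply congruence to $\lambda x.(x=t\Rightarrow F)$. For several, treat them in order, quantifying universally over the later ones. In particular, (Eq) shows that $=_A$ and $=_{A|_p}$ agree on terms of type $A|_p$.

### 2.2 The erasure

The *skeleton* $\bar A$ is obtained by deleting indices and predicates from $A$ and replacing $\Pi$ by $\to$. The relation $A^*$ on $\bar A$ is defined by
$$o^*uv:=(u=v),\qquad (a\,\vec t)^*:=a^*\,\bar t_1\dots\bar t_r,\qquad (A|_p)^*uv:=A^*uv\wedge\bar p\,u\wedge\bar p\,v,$$
$$(\Pi x{:}A.B)^*fg:=\forall x\,x'.\ A^*xx'\Rightarrow B^*(f x)(g x').$$
Put $\operatorname{dom}A:=\lambda x.A^*xx$. Erasure commutes with variables, constants, $\lambda$, application, $\bot$ and $\Rightarrow$. Furthermore,
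$$\overline{s=_At}:=A^*\bar s\,\bar t,\qquad\overline{\forall x{:}A.F}:=\forall x{:}\bar A.\ A^*xx\Rightarrow\bar F.$$
A declaration $x:A$ becomes $x:\bar A$ with the assumption $A^*xx$, and likewise for constants. Axioms and assumptions are replaced by their erasures.

Let $\gamma$ list the variables of $\Gamma$, and let a prime on an erased expression denote substitution of a second copy $\gamma'$. Write $\Gamma^*(\gamma,\gamma')$ for the conjunction of $A^*xx'$ over the declarations of $\Gamma$ and of $\bar F\wedge\bar F'$ over its assumptions.

A symbol $a:\Pi\Delta.\mathsf{tp}$ yields a base type $a$, a constant $a^*$, and the universally closed axioms
$$a^*\vec x\,u\,v\Rightarrow u=v,\tag{A1}$$
$$\Delta^*(\vec x,\vec y)\Rightarrow a^*\vec x=a^*\vec y.\tag{A2}$$
Axiom (A2) is absent from [1]. It is needed for completeness, as §6 shows.

To erase choice, we record a type by its *tag*. This is a list of HOL predicates whose types depend only on the skeleton:
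$$\operatorname{tag}o:=(),\qquad\operatorname{tag}(a\,\vec t):=\big(\lambda\vec y.\,\Delta^*((\bar t_i)_i,\vec y)\big),\qquad\operatorname{tag}(A|_p):=\operatorname{tag}A,$$
$$\operatorname{tag}(\Pi x{:}A.B):=\operatorname{tag}A,\ \operatorname{dom}A,\ (\lambda x\,\vec z.\ A^*xx\wedge Q\,\vec z)_{Q\in\operatorname{tag}B}.$$
Put $\mathrm{Ch}(D,P,u):=\forall x.\ Dx\Rightarrow(Du\wedge(Px\Rightarrow Pu))$. In the calculi with choice, $\bar T$ has a constant $\mathsf{ch}_\sigma$ for each simple type $\sigma$, with the axiom
$$\forall\vec k\,D\,P.\ \mathrm{Ch}(D,P,\mathsf{ch}_\sigma\,\vec k\,D\,P).\tag{A3}$$
We set
$$\overline{\varepsilon x{:}A.F}:=\mathsf{ch}_{\bar A}\,(\operatorname{tag}A)\,(\operatorname{dom}A)\,(\lambda x.\ A^*xx\wedge\bar F).$$
If HOL has $\varepsilon$, then (A3) has definable solutions, so the constants $\mathsf{ch}_\sigma$ that do not occur in a problem may be omitted.

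All these operations commute with substitution, and erasure sends well-typed terms to well-typed terms.

## 3. Completeness

This section applies to all six calculi. A *PER* is a symmetric and transitive relation.

**Lemma 1.** *For a derivable judgment in context $\Gamma$, HOL proves the following from $\bar T$ and $\Gamma^*(\gamma,\gamma')$.*

- (a) *If $A$ is a type, then $A^*$ is a PER, $A^*=(A^*)'$ and $\operatorname{tag}A=(\operatorname{tag}A)'$.*
- (b) *If $A\equiv B$, then $A^*=B^*$ and $\operatorname{tag}A=\operatorname{tag}B$. If $A<:B$, then $A^*\subseteq B^*$.*
- (c) *If $t:A$, then $A^*\bar t\,\bar t'$.*
- (d) *If $F$ is provable, then $\bar F$ holds.*

*Proof.* We use induction on derivations. By (a) for the presuppositions, $\Gamma^*$ is a PER, as is $\Delta^*$ for each declared symbol. So the induction hypotheses also apply at $(\gamma,\gamma)$ and $(\gamma',\gamma')$.

(a) For $a\,\vec t$, part (c) shows that the two tuples of erased indices are $\Delta^*$-related. Now use (A1), (A2) and the fact that $\Delta^*$ is a PER.

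For $\Pi x{:}A.B$, both $B^*$ and $\operatorname{tag}B$ are unchanged when $(\gamma,x)$ is replaced by a related pair. This gives the two equations. Symmetry and transitivity then follow as for simple function types.

For $A|_p$, part (c) gives $\bar p\,u=\bar p'v$ whenever $A^*uv$, which suffices.

(b) For (Fun), apply (a) to $B$ at the erasures of $\vec s$ and $\vec t$, which are related by (d). For the last equation of (S2), note that by (c) the predicate $\bar p$ respects replacing $x$ by a related $x'$. The other rules follow by unfolding the definitions.

(c) Variables, constants, $\lambda$ and application are immediate. Subsumption uses (b), and subtype introduction uses (d). The cases $=_A$ and $\forall$ use (a).

For $F\Rightarrow G$ we have $\bar F=\bar F'$. If both are true, the induction hypothesis for $G$ applies.

For a choice term, (a) and (c) show that the arguments of $\mathsf{ch}$ are equal at $\gamma$ and $\gamma'$. So the two values are equal. The existence premise makes $\operatorname{dom}A$ nonempty, so (A3) puts the value in $\operatorname{dom}A$.

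(d) The logical rules become their relativized HOL versions, with (c) supplying the guard for $\forall$-elimination. The equivalence rules and subtype elimination follow from (a) and (c). Congruence for application is the definition of $(\Pi x{:}A.B)^*$.

For $\lambda$-congruence with bodies $s,t$, let $A^*xx'$. The premise relates $\bar s[x]$ to $\bar t[x]$, and (c) relates $\bar t[x]$ to $\bar t[x']$.

For $\beta$, $\eta$ and $\varepsilon$-congruence, the two erased sides are equal in HOL (using (b) in the last case) and self-related by (c). The choice rule follows from (A3). ∎

The assumptions of $\bar\Gamma$ amount to $\Gamma^*(\gamma,\gamma)$. So (d) proves "$\Rightarrow$" in Theorem 1.

## 4. Soundness

We interpret HOL inside DHOL and show that the interpretation of $\bar F$ is equivalent to $F$. Throughout this section, formulas are asserted to be provable in the given non-plain calculus over $T$.

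### 4.1 Covers

A *cover* of $a:\Pi\Delta.\mathsf{tp}$ is a closed, provably nonempty type $U_a$ with the following data.

1. For $\vec x:\Delta$ and $z:a\,\vec x$, a term $\mathrm{in}(\vec x,z):U_a$.
2. A term $\mathrm{out}(\vec x,u):a\,\vec x$, well typed under the assumption $\exists z.\,u=\mathrm{in}(\vec x,z)$, such that $\mathrm{out}(\vec x,\mathrm{in}(\vec x,z))=z$.
3. Whenever $\Gamma\vdash b:o$ and $\Gamma,b\vdash w:U_a$, a term $\Gamma\vdash\mathrm{ext}(b,w):U_a$ such that $\Gamma,b\vdash\mathrm{ext}(b,w)=w$.

**With choice,** take $U_a:=\Pi\Delta.\ a\,\vec x\to o$ and
$$\mathrm{in}(\vec t,z):=\lambda\vec x\,y.\ \vec x=_\Delta\vec t\wedge y=z,$$
$$\mathrm{out}(\vec t,u):=\varepsilon z.\ u=\mathrm{in}(\vec t,z),\qquad\mathrm{ext}(b,w):=\varepsilon u.\ b\Rightarrow u=w.$$
Evaluating at $(\vec t,z)$ shows that $\mathrm{in}(\vec t,\cdot)$ is injective. The existence premise for $\mathrm{ext}$ follows by cases on $b$.

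**With subtypes but no choice,** put $[b]:=o|_{\lambda y.b}$ with $y$ fresh. Any inhabitant of $[b]$ proves $b$, and $b$ implies $\bot:[b]$. Let $U_a$ be the *record*
$$\big(S:\Pi\Delta.o,\quad w:\Pi\Delta.\ [S\vec x]\to a\,\vec x\big),$$
and put
$$\mathrm{in}(\vec t,z):=(\lambda\vec x.\ \vec x=_\Delta\vec t,\ \ \lambda\vec x\,y.z),\qquad\mathrm{out}(\vec t,(S,w)):=w\,\vec t\,\bot,$$
$$\mathrm{ext}(b,(S,w)):=(\lambda\vec x.\ b\wedge S\vec x,\ \ \lambda\vec x\,y.\ w\,\vec x\,y).$$
In $\mathrm{in}$ and $\mathrm{ext}$, the variable $y$ proves the formula needed to type the body. The assumption for $\mathrm{out}$ implies $S\vec t$. The required equations follow by $\beta$ and extensionality. Applying $\mathrm{in}$ to an element of some instance of $a$ shows that $U_a$ is nonempty.

Records are only abbreviations for telescopes. A variable or term of record type is a tuple, binders over records are iterated, and equality is telescope equality. The type of functions from $\vec v:\Theta$ to $(y_1{:}B_1,\,y_2{:}B_2)$ is the record
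$$\big(f_1:\Pi\Theta.B_1,\quad f_2:\Pi\Theta.B_2[f_1\vec v/y_1]\big).$$
Abstraction and application act componentwise, so $\beta$, $\eta$ and congruence hold componentwise. We never apply a subtype constructor or $\varepsilon$ to a record.

In both cases, put $U_o:=o$, $U_{\sigma\to\tau}:=U_\sigma\to U_\tau$ and $U_A:=U_{\bar A}$. These are closed and provably nonempty. Property 3 extends to all of them by
$$\mathrm{ext}_o(b,w):=b\wedge w,\qquad\mathrm{ext}_{\sigma\to\tau}(b,w):=\lambda v.\ \mathrm{ext}_\tau(b,w\,v).$$

### 4.2 Representation

For $x:A$ and $u:U_A$, define the DHOL formula $x\lhd_Au$, read "$u$ represents $x$":
$$x\lhd_ou:=(x=u),\qquad x\lhd_{a\vec t}u:=(u=\mathrm{in}(\vec t,x)),\qquad x\lhd_{A|_p}u:=x\lhd_Au,$$
$$f\lhd_{\Pi x:A.B}u:=\forall x{:}A.\,\forall v{:}U_A.\ x\lhd_Av\Rightarrow f x\lhd_Bu\,v.$$
This definition commutes with substitution. Put
$$R_A\,u\,u':=\exists x{:}A.\ x\lhd u\wedge x\lhd u',\qquad D_A\,u:=\exists x{:}A.\ x\lhd u.$$

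**Lemma 2.** *For each type $A$ there are terms $\mathrm{enc}_A(x):U_A$ and $\mathrm{dec}_A(u):A$, the latter well typed under the assumption $D_Au$, such that*
$$x\lhd\mathrm{enc}_A(x),\qquad x\lhd u\Rightarrow\mathrm{dec}_A(u)=x.$$
*Thus every element has a representative, and each $u$ represents at most one element.*

*Proof.* We use induction on $A$. For $o$ take the identities, and for $a\,\vec t$ take $\mathrm{in}$ and $\mathrm{out}$.

For $A|_p$ take the terms for $A$. The assumption $D_{A|_p}u$ implies $p(\mathrm{dec}_A(u))$, so the decoded element has type $A|_p$.

For $\Pi x{:}A.B$ put
$$\mathrm{enc}(f):=\lambda v.\ \mathrm{ext}\big(D_Av,\ \mathrm{enc}_B(f x)[\mathrm{dec}_A(v)/x]\big),\qquad\mathrm{dec}(u):=\lambda x.\ \mathrm{dec}_B\big(u\,\mathrm{enc}_A(x)\big).$$
If $x\lhd v$, then $\mathrm{dec}_A(v)=x$. By (Eq), $\mathrm{enc}(f)\,v=\mathrm{enc}_B(f x)$, which represents $f x$.

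If $f\lhd u$, then $f x\lhd u\,\mathrm{enc}_A(x)$ for every $x$. Hence $\mathrm{dec}(u)$ is well typed and equals $f$. ∎

**Lemma 3.** *If $A\equiv B$, then $x\lhd_Au\Leftrightarrow x\lhd_Bu$. If $A<:B$, then $x\lhd_Au\Rightarrow x\lhd_Bu$.*

*Proof.* We use induction on the derivation. For (Fun), apply (Eq). For the $\Pi$ rules, apply the hypothesis for the domains to $x\lhd v$, and the hypothesis for the codomains to $f x\lhd u\,v$. The other rules of (S2) and (S3) are trivial or reduce to their premises, because $\lhd$ ignores the predicates concerned. The remaining rules are immediate. ∎

Write $\vec x\lhd_\Delta\vec v$ for componentwise representation. By induction along $\Delta$, Lemmas 2 and 3 show that $\vec v$ represents at most one tuple.

### 4.3 Tags determine types

This subsection is needed only for choice. Define the DHOL counterpart of the tag by
$$K(o):=(),\qquad K(a\,\vec t):=(\lambda\vec v.\ \vec t\lhd_\Delta\vec v),\qquad K(A|_p):=K(A),$$
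$$K(\Pi x{:}A.B):=K(A),\ D_A,\ (\lambda v\,\vec z.\ \exists x{:}A.\ x\lhd v\wedge Q\,\vec z)_{Q\in K(B)}.$$

**Lemma 4.** *Let $A,A'$ be types in context $\Gamma$ with the same skeleton. If $\Gamma$ proves $K(A)=K(A')$ and $D_A=D_{A'}$, then $\Gamma\vdash A\equiv A'$.*

*Proof.* The *cores* are the types $o$ and $a\,\vec t$, and the types $\Pi x{:}B.C$ with $C$ a core and $B$ arbitrary. Without subtypes every type is a core. With subtypes, (S2) gives every $A$ a form $A\equiv C|_\varphi$, where $C$ is a core and $K(C)=K(A)$.

We use induction on the skeleton. First we show that cores with equal $K$ are equal types. This is trivial for $o$.

- For $a\,\vec t$ and $a\,\vec t'$, evaluate the tags at the encodings of $\vec t$. These then also represent $\vec t'$. So $\vec t=_\Delta\vec t'$, and (Fun) applies.
- For $\Pi x{:}B.C$ and $\Pi x{:}B'.C'$, the first components give $B\equiv B'$ by induction. In context $\Gamma,x{:}B$, evaluate the other components at $\mathrm{enc}_B(x)$. Lemmas 2 and 3 give $K(C)=K(C')$. Hence $C\equiv C'$ by induction.

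In general, we now have $A\equiv C|_\varphi$ and $A'\equiv C|_{\varphi'}$ for a single core $C$. For $x:C$, Lemmas 2 and 3 give
$$\varphi\,x\Leftrightarrow D_A(\mathrm{enc}_C(x))\Leftrightarrow D_{A'}(\mathrm{enc}_C(x))\Leftrightarrow\varphi'x.$$
Hence $A\equiv A'$ by (S2). ∎

### 4.4 The interpretation

Moving $\Gamma$ into $F$ with $\forall$ and $\Rightarrow$ commutes with erasure, so assume that $\Gamma$ is empty. Fix a derivation $\mathcal D$ of $\vdash_TF:o$. It includes a derivation that $T$ is well formed.

The interpretation $\langle\cdot\rangle$ sends a simple type $\sigma$ to $U_\sigma$ and a variable $x$ to a fresh variable $\hat x$. It commutes with the simply typed term constructors. For the symbols of $\bar T$, with $c:A$ in $T$, put
$$\langle c\rangle:=\mathrm{enc}_A(c),\qquad\langle a^*\rangle:=\lambda\vec v\,u\,u'.\ \exists\vec x{:}\Delta.\ \vec x\lhd_\Delta\vec v\wedge R_{a\vec x}\,u\,u'.$$
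If HOL has $\varepsilon$, put
$$\langle\varepsilon x{:}\sigma.G\rangle:=\varepsilon\hat x{:}U_\sigma.\big((\exists\hat x.\langle G\rangle)\Rightarrow\langle G\rangle\big).$$
This is well typed because $U_\sigma$ is nonempty. It satisfies the choice and congruence rules.

It remains to interpret $\mathsf{ch}_\sigma$. List the finitely many steps of $\mathcal D$ that form a choice term of skeleton $\sigma$, say $e_i=\varepsilon x{:}A_i.F_i$ in context $\Gamma_i$. For fresh variables $\vec k,D,P$, put
$$P_i:=\lambda u.\ \exists x{:}A_i.\ x\lhd u\wedge F_i,\qquad M_i:=\big(\vec k=K(A_i)\wedge D=D_{A_i}\wedge P=P_i\big),$$
$$\mathrm{Spec}(u):=\mathrm{Ch}(D,P,u)\wedge\bigwedge_i\forall\Gamma_i.\ (M_i\Rightarrow e_i\lhd_{A_i}u).$$
Here $\forall\Gamma_i$ binds the variables of $\Gamma_i$ and turns its assumptions into antecedents.

**Lemma 5.** $\forall\vec k\,D\,P.\ \exists u.\ \mathrm{Spec}(u)$.

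*Proof.* Suppose first that no instance of any $M_i$ holds. Take $u$ in $D\cap P$ if possible, otherwise in $D$ if possible, and otherwise arbitrarily.

In the other case, work in a context containing $\Gamma_i$ and $M_i$, and take $u:=\mathrm{enc}(e_i)$. Then $Du$ holds. If $P$ is nonempty, then $\exists x.F_i$, hence $F_i[e_i]$, hence $Pu$. This proves $\mathrm{Ch}(D,P,u)$.

Now add a fresh copy of any $\Gamma_j$, possibly with $j=i$, and assume $M_j$. Lemma 4 gives $A_i\equiv A_j$. For $x:A_i$ we have $F_i\Leftrightarrow P(\mathrm{enc}(x))\Leftrightarrow F_j$. Thus $e_i=e_j$ by $\varepsilon$-congruence, and $e_j\lhd_{A_j}u$ by Lemma 3. ∎

Define $\langle\mathsf{ch}_\sigma\rangle:=\lambda\vec k\,D\,P.\ \varepsilon u.\,\mathrm{Spec}(u)$.

Let $\Gamma^+$ arise from $\Gamma$ by inserting $\hat x:U_A$ and the assumption $x\lhd_A\hat x$ after each declaration $x:A$.

**Lemma 6.** *If $\mathcal D$ contains the judgment that $A$ is a type in $\Gamma$, then $\Gamma^+$ proves $\langle A^*\rangle=R_A$ and $\langle\operatorname{tag}A\rangle=K(A)$. If $\mathcal D$ contains $\Gamma\vdash t:A$, then $\Gamma^+\vdash t\lhd_A\langle\bar t\rangle$.*

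*Proof.* We use induction on subderivations. Validity and subtyping premises are used directly as DHOL judgments.

For the telescope $\Delta$ of a declared symbol, the induction hypotheses for its types give, one component at a time,
$$\langle\Delta^*\rangle(\vec v,\vec v')\iff\exists\vec x{:}\Delta.\ \vec x\lhd\vec v\wedge\vec x\lhd\vec v'.\tag{1}$$

*Types.* The case $o$ is immediate. For $a\,\vec t$, the tuple $(\langle\bar t_i\rangle)_i$ represents $\vec t$ and no other tuple. Both claims follow from the definition of $\langle a^*\rangle$ and from (1). For $A|_p$, we have $\langle\bar p\rangle u=p\,x$ whenever $x\lhd u$, which gives the claims.

For $\Pi x{:}A.B$, the tag equation follows by unfolding. By induction, $\langle(\Pi x{:}A.B)^*\rangle\,u\,u'$ is equivalent to
$$\forall x\,v\,v'.\ x\lhd v\wedge x\lhd v'\Rightarrow R_B(u\,v)(u'v').\tag{2}$$
If $u$ and $u'$ both represent $f$, then $f x$ witnesses (2).

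Conversely, assume (2). Put $v_x:=\mathrm{enc}_A(x)$ and $f:=\lambda x.\,\mathrm{dec}_B(u\,v_x)$. By (2) at $(v_x,v_x)$, the term $f$ is well typed, and both $u\,v_x$ and $u'v_x$ represent $f x$. Let $x\lhd v$. By (2) at $(v,v_x)$ and at $(v_x,v)$, together with uniqueness, both $u\,v$ and $u'v$ represent $f x$. So $u$ and $u'$ both represent $f$.

*Terms.* Variables, constants, $\bot$, $\lambda$, application and subtype introduction follow directly from the definitions. Subsumption is Lemma 3. The remaining cases are as follows.

- For $s=_At$, uniqueness gives $R_A\langle\bar s\rangle\langle\bar t\rangle\Leftrightarrow s=_At$.
- For $G\Rightarrow H$, we have $G=\langle\bar G\rangle$, and $H=\langle\bar H\rangle$ under the assumption $G$.
- For $\forall x{:}A.G$, the interpretation is $\forall\hat x.\ D_A\hat x\Rightarrow\langle\bar G\rangle$. We have $G=\langle\bar G\rangle$ whenever $x\lhd\hat x$, and every $x$ has a representative.
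- For $e_i$, the induction hypotheses identify the arguments of $\langle\mathsf{ch}_\sigma\rangle$ with $K(A_i),D_{A_i},P_i$. Then $\mathrm{Spec}$ gives $e_i\lhd\langle\bar e_i\rangle$. ∎

**Proof of "$\Leftarrow$" in Theorem 1.** The interpretation of each axiom of $\bar T$ is provable:

- (A1) holds because both sides equal the same $\mathrm{in}(\vec x,z)$.
- (A2) follows from (1) and uniqueness.
- (A3) is part of $\mathrm{Spec}$.
- The axioms $A^*cc$ and the erased axioms of $T$ follow from Lemma 6.

Every HOL rule becomes a derived DHOL rule at the closed nonempty types $U_\sigma$. So a HOL proof of $\bar F$ yields a DHOL proof of $\langle\bar F\rangle$. By Lemma 6, $F=_o\langle\bar F\rangle$. ∎

## 5. Proof of Theorem 2

### 5.1 The sentence

The theory $T_0$ has base types $X,Y,I$, a family $a:I\to\mathsf{tp}$, and constants
$$0:X,\quad e:Y,\quad i:I,\quad h:X\to Y\to Y,\quad p:Y\to I,$$
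$$d:\Pi y{:}Y.\,a(p\,y),\qquad\Phi:(X\to Z)\to Z,\qquad\text{where }Z:=a\,i.$$
Let $x,y,z,f,V$ range over $X$, $Y$, $Z$, $X\to Z$ and $Y\to Z\to o$ respectively. Define
$$\begin{aligned}
V_0&:=\lambda y\,z.\ p\,y=_Ii\wedge d\,y=_Zz,\\
V^+&:=\lambda y\,z.\ \exists f.\ (\forall x.\,V(h\,x\,y)(f x))\wedge\Phi f=z,\\
\mathrm{AC}(V)&:=\forall y.\ (\forall x\,\exists z.\,V(h\,x\,y)\,z)\Rightarrow\exists f\,\forall x.\,V(h\,x\,y)(f x),\\
F_0&:=\exists C.\ C\,V_0\wedge\forall V.\ \big(C\,V\Rightarrow\mathrm{AC}(V)\wedge C\,V^+\big).
\end{aligned}$$
The first conjunct of $V_0$ makes the second well typed.

**HOL proves $\bar F_0$.** Call an element *good* if it is self-related. By (A1), related elements of $X$, $Y$ or $Z$ are equal and good. Take
$$C\,V:=\exists g:Y\to a.\ \forall\text{ good }y,z.\ V\,y\,z\Rightarrow g\,y=z.$$
This $C$ is good, because it examines $V$ only at good arguments. It holds of the erasure of $V_0$, with $g=d$.

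Let $g$ witness $C\,V$, let $y$ be good, and put $f_y:=\lambda x.\,g(h\,x\,y)$.

- If each good $x$ has a good $z$ with $V(h\,x\,y)\,z$, then that $z$ is $f_y\,x$. So $f_y$ is good and witnesses the erasure of $\mathrm{AC}(V)$.
- If a good $f$ witnesses $V^+y\,z$, then $f$ is related to $f_y$. So $z=\Phi f=\Phi f_y$. Thus $\lambda y.\,\Phi f_y$ witnesses $C\,V^+$.

This proof uses neither (A2) nor choice.

To show that plain DHOL does not prove $F_0$, we build a structure for each $n\ge1$. It falsifies $F_0$, and it validates every derivation whose contexts and types are small relative to $n$.

### 5.2 Index terms

Let $\Lambda$ be the simply typed $\lambda$-calculus modulo $\beta\eta$ over $X,Y,I$, with constants $0,1:X$ and $e,h,p$. Identify $h\,x_1(\cdots(h\,x_\ell\,e))$ with the word $x_1\cdots x_\ell$. The closed terms of types $X$, $Y$ and $I$ are then the bits, the binary words $w$, and the terms $p\,w$.

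Let $\approx$ be the logical relation on closed terms that is equality at $X$ and $Y$, and satisfies
$$p\,w\approx p\,w'\iff w=w'\ \text{ or }\ |w|=|w'|=n.$$
Every constant is self-related. By the fundamental lemma of logical relations, $\approx$ is an equivalence on all closed terms, and substituting related terms gives related results.

A finite family $(v_j)$ of closed terms is *uniform* if $v_j=s\alpha_j$, where $s$ is a term whose free variables all have type $X$ and the $\alpha_j$ are assignments of bits. A family of closed substitutions is uniform if each component is. By renaming apart, the same $\alpha_j$ can be used for all components.

Let $S$ be the full type hierarchy with $S_X=S_I=\{0,1\}$ and $S_Y=\{*\}$. For a list $\Theta$ of typed variables, put $N(\Theta):=\prod_{x:\sigma\in\Theta}|S_\sigma|$. This number is finite and **independent of $n$**.

**Lemma 7.** *Let $t,t':I$ be $\Lambda$-terms with free variables in $\Theta$, such that $t\theta\approx t'\theta$ for all closed substitutions $\theta$. Let $(\theta_j)$ be uniform. Then either $t\theta_j=t'\theta_j$ for all $j$, or each of the families $(t\theta_j)$ and $(t'\theta_j)$ takes at most $N(\Theta)$ values.*

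*Proof.* Write $\theta_j=s\alpha_j$, with the components of $s$ in long normal form. Then $ts=p\,u$ and $t's=p\,u'$, where $u,u'$ are words in bits and $X$-variables. If $u=u'$, we are done. Otherwise some assignment $\alpha$ has $u\alpha\ne u'\alpha$, and hence $|u|=|u'|=n$.

*Step 1: the $Y$-subterms of $s$ do not matter.* Take a fresh variable $k:Y\to Y$. Form $s^\circ$ by applying $k$ to every subterm of $s$ of type $Y$. Then $ts^\circ=p\,v$ and $t's^\circ=p\,v'$, where the words $v,v'$ may also contain the letter $k$. Deleting $k$ gives $u$ and $u'$.

Suppose that $k$ occurs in $v$ or $v'$. For a bit $b$, apply $\alpha$ and substitute $h\,b$ for $k$. One of the two resulting words is longer than $n$, so by hypothesis they are equal. The results for $b=0$ and $b=1$ differ exactly at the positions of $k$. Hence $v\alpha=v'\alpha$, and so $u\alpha=u'\alpha$, a contradiction.

Thus $v=u$ and $v'=u'$. Substituting $\lambda y.e$ for $k$ gives $ts^\flat=p\,u$ and $t's^\flat=p\,u'$. Here $s^\flat$ is in long normal form, and all its subterms of type $Y$ are $e$.

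*Step 2: counting.* For $1\le m\le n$, let $M_m$ be the full hierarchy in which $X$ and $I$ are $\{0,1\}$ and $Y$ is the set of binary words. Interpret $e,h$ as the word operations. Let $p$ return the $m$-th letter, or $0$ if there is none. In $S$, interpret $p$ as the constant $0$.

Define maps ${\uparrow}:S\to M_m$ and ${\downarrow}:M_m\to S$ at every type. They are the identity at $X$ and $I$. At $Y$, put ${\uparrow}*=e$ and ${\downarrow}w=*$. At function types, put ${\uparrow}f={\uparrow}\circ f\circ{\downarrow}$ and ${\downarrow}f={\downarrow}\circ f\circ{\uparrow}$.

If $r$ is in long normal form and all its $Y$-subterms are $e$, then for every environment $\eta$,
$$[\![r]\!]^{M_m}_\eta={\uparrow}[\![r]\!]^S_{{\downarrow}\circ\eta}.$$
This follows by induction on $r$. It is clear for $0$, $1$, $e$ and $p\,e$. For abstractions it is the definition of $\uparrow$. For variable-headed terms, which have type $X$ or $I$, it is the definition of $\downarrow$.

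The $m$-th letter of $u\alpha_j$ is the value of $t(s^\flat\alpha_j)$ in $M_m$. So $u\alpha_j$ is determined by the value of $s^\flat\alpha_j$ in $S$. There are at most $N(\Theta)$ such values. The same argument applies to $u'$. ∎

### 5.3 The structure

Call a skeleton *rigid* if its final codomain is $X$, $Y$ or $I$. Call a type, term or variable rigid if its skeleton is.

*Pruning* deletes non-rigid argument types from a rigid skeleton. It likewise deletes non-rigid abstractions and arguments from a rigid term, and it replaces $i$ by $p\,0^n$. This turns a rigid term $t$ into a $\Lambda$-term $t^-$ that contains only rigid variables. Pruning respects substitution, $\beta$ and $\eta$.

Define sets $H_\sigma$ as follows.

- For rigid $\sigma$, $H_\sigma$ consists of the closed $\Lambda$-terms of the pruned type.
- $H_o$ is the set of truth values, and $H_a$ is the set of binary words.
- For non-rigid $\tau$, $H_{\sigma\to\tau}$ is the set of all functions $H_\sigma\to H_\tau$.

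A rigid function is applied syntactically to a rigid argument. Applying it to a non-rigid argument leaves it unchanged.

A *semantic type* is a type whose indices are $\Lambda$-terms. For an environment $\rho$ with values in $H$, the closed semantic type $A\rho$ arises from $A$ by replacing each index $t$ with $t^-\rho$.

For semantic types with the same skeleton, write $A\approx A'$ if corresponding indices are $\approx$-related under all closed substitutions for their free and $\Pi$-bound variables. Define $N(A)$ and $N(\Gamma)$ as above, using the pruned types of the rigid variables that are $\Pi$-bound in $A$ or declared in $\Gamma$.

A *level* is a set $\{0,1\}^\ell$ with $\ell\ge1$. Consider a finite family $(A_j,v_j)_{j\in J}$, where the $A_j$ are closed semantic types with skeleton $\sigma$ and $v_j\in H_\sigma$. We define by recursion on $\sigma$ when the family is *tame*.

- For rigid $\sigma$, it is tame if $(v_j)$ is uniform.
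- For $\sigma=o$, it is always tame.
- For $A_j=a\,t_j$, it is tame if $\{v_j:j\in J'\}$ includes no level whenever $t_j$ takes fewer than $2^n$ values on $J'\subseteq J$.
- For non-rigid $A_j=\Pi x{:}B_j.C_j$, it is tame if, for every map $\pi:L\to J$ and every tame $(B_{\pi l},w_l)_{l\in L}$, the family $(C_{\pi l}[w_l],\,v_{\pi l}\,w_l)_{l\in L}$ is tame.

Tameness is preserved by reindexing. Call $v$ *tame at $A$* if the one-element family $(A,v)$ is tame.

For each closed semantic type $A$, define a relation $E_A$. It is $\approx$ for rigid $A$, and equality for $o$ and $a\,t$. For non-rigid $A=\Pi x{:}B.C$, let $f\,E_A\,g$ mean that $f$ and $g$ are tame at $A$ and
$$v\,E_B\,v'\quad\text{implies}\quad f v\ E_{C[v]}\ g v'.\tag{3}$$

Every $E_A$-related element is tame at $A$. Every $E_A$ has a self-related element: for non-rigid $A$, take the iterated constant function with final value false or $e$. Consequently, at rigid function types, (3) characterizes $E_A$.

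**Lemma 8.** *Let $A\approx A'$ have free variables in $\Theta$, with $N(\Theta)N(A)<2^n$. Let $(\theta_j)$ be uniform. Then $(A\theta_j,v_j)_j$ is tame if and only if $(A'\theta_j,v_j)_j$ is tame. If $\Theta$ is empty, then $E_A=E_{A'}$, and this relation is a PER.*

*Proof.* We use induction on $A$. Rigid types and $o$ are immediate.

For $a\,t$ and $a\,t'$, apply Lemma 7. Either the index families coincide, or both take fewer than $2^n$ values. In the second case, both tameness conditions say that $\{v_j:j\in J\}$ includes no level.

For $\Pi x{:}B.C$, the tame argument families agree by induction. If $x$ is rigid, extending $(\theta_{\pi l})$ by such a family keeps it uniform. So the induction hypothesis applies to $C$.

The equality $E_A=E_{A'}$ follows by the same induction. So do symmetry and transitivity, because $v\,E_B\,v'$ implies $C[v]\approx C[v']$. ∎

We now interpret terms. This requires only that they are well typed at the level of skeletons.

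- For rigid $t$, put $[\![t]\!]\rho:=t^-\rho$.
- Interpret the other variables, abstractions and applications, and $\bot,\Rightarrow$, as usual.
- Interpret $=_A$ by $E_{A\rho}$. Let $\forall x{:}A$ range over the $E_{A\rho}$-self-related elements.
- Put $d(w):=w$ if $|w|=n$, and $d(w):=e$ otherwise.
- Put $\Phi(f):=w$ if $f(0)=0w$ and $f(1)=1w$. Put $\Phi(f):=e$ if there is no such $w$.

This interpretation respects substitution, $\beta$ and $\eta$.

The constant $d$ is tame, since fewer than $2^n$ arguments cannot produce level $n$ or any other level.

The constant $\Phi$ is also tame. If $(f_j)$ is tame at $X\to Z$, then the set of all values $f_j(0),f_j(1)$ includes no level, because the index $i$ is constant. If the values $\Phi(f_j)$ included level $\ell$, that set would include level $\ell+1$.

Both constants satisfy (3), since related arguments are equal. Hence both are self-related.

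### 5.4 Small derivations are valid

Suppose that plain DHOL has a derivation of $F_0$. Choose $n$ such that
$$N(\Gamma)N(A)<2^n$$
for every context $\Gamma$ and type $A$ in it. This ensures the size hypothesis in every use of Lemma 8 below.

For environments of $\Gamma$, write $\rho\sim\rho'$ if $\rho(x)\,E_{A\rho}\,\rho'(x)$ for each declaration $x:A$, and all assumptions are true in both. Then $A\rho\approx A\rho'$ for each type $A$ in $\Gamma$, so $\sim$ is a PER by Lemma 8. Call $\rho$ *valid* if $\rho\sim\rho$.

**Lemma 9.** *The judgments of the derivation have the following properties.*

- (a) *If $\Gamma\vdash A\equiv B$ and $\rho$ is valid, then $A\rho\approx B\rho$.*
- (b) *Let $\Gamma_0,\Delta\vdash t:A$, with $\Delta$ free of assumptions. Suppose the environments $\rho_j$ share one valid restriction $\rho_0$ to $\Gamma_0$, and $(B\rho_j,\rho_j(x))_j$ is tame for each $x:B$ in $\Delta$. Then $(A\rho_j,[\![t]\!]\rho_j)_j$ is tame.*
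- (c) *If $\Gamma\vdash t:A$ and $\rho\sim\rho'$, then $[\![t]\!]\rho\ E_{A\rho}\ [\![t]\!]\rho'$.*
- (d) *If $\Gamma\vdash F$ and $\rho$ is valid, then $[\![F]\!]\rho$ is true.*

*Proof.* We use simultaneous induction on the derivation.

(a) The equivalence rules are clear. For (Fun), part (d) shows that the substituted rigid terms are $\approx$-related. For $\Pi$-congruence, apply the hypothesis to the valid extensions of $\rho$. Every closed value of a rigid variable gives one, and a non-rigid variable has at least one self-related value.

(b) The values of the rigid variables form a uniform family of substitutions. This settles the case of rigid $A$. The case $A=o$ is trivial. The other cases are as follows.

- Variables of $\Delta$ are covered by the hypothesis.
- Constants and variables of $\Gamma_0$ give reindexings of tame one-element families.
- For application, use the definition of tameness with $\pi$ the identity.
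- For $\lambda x{:}B.s$, take $\pi$ and a tame argument family $(w_l)$. Apply the induction hypothesis with the telescope $\Delta,x{:}B$ and the environments $\rho_{\pi l}[x\mapsto w_l]$.
- For conversion along $A\equiv B$, recall that $\Delta$ has no assumptions. So every closed substitution for its rigid variables extends, together with $\rho_0$, to a valid environment. By (a), $A\rho_0\approx B\rho_0$ as semantic types with those variables free. Now apply Lemma 8.

(c) Rigid terms are covered by the fundamental lemma for $\approx$. Variables, constants and application are immediate. For abstraction, the induction hypothesis gives (3). Tameness comes from (b) for the body with $\Delta=(x{:}B)$, together with Lemma 8.

Conversion uses (a) and Lemma 8. The cases $=_A$ and $\forall$ use the fact that $E_{A\rho}=E_{A\rho'}$ is a PER. For $F\Rightarrow G$, the formula $F$ has the same value in both environments. If it is true, the induction hypothesis for $G$ applies.

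(d) The logical rules and the rules for $=_o$ hold by the classical interpretation, with (c) used for $\forall$-elimination. The equivalence rules follow from (c) and Lemma 8. Congruence for application is (3). For $\beta$ and $\eta$, the two sides have the same value, which is self-related by (c).

For $\lambda$-congruence with bodies $s,t$, both abstractions are tame by (c). If $v$ and $v'$ are related, the premise and (c) give
$$[\![s]\!]\rho[x\mapsto v]\ \ E\ \ [\![t]\!]\rho[x\mapsto v]\ \ E\ \ [\![t]\!]\rho[x\mapsto v'].$$

A rule asserting that every type is nonempty is also valid, since every $E_A$ has a self-related element. ∎

### 5.5 The contradiction

By Lemma 9, $F_0$ is true in the structure. Let $C$ be a witness.

The variable $V$ ranges over all relations between words, since every family at a type with final codomain $o$ is tame. The variable $f$ ranges over the functions from bits to words whose image is not the level $\{0,1\}^1$. In particular, the function $x\mapsto xy$ is available exactly when $y\ne e$.

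The relation $V_0$ is $\{(w,w):|w|=n\}$. Put $V_{j+1}:=V_j^+$. By induction,
$$V_j=\{(w,w):|w|=n-j\}\qquad(0\le j\le n-1),$$
and $C$ holds of every $V_j$. Hence $\mathrm{AC}(V_{n-1})$ is true. At $y=e$ its antecedent holds, but its conclusion requires a function with image $\{0,1\}^1$. This is a contradiction.

The argument also covers the calculi of [1, §3] and [2]. Their rules, apart from nonemptiness, are derivable in ours, and presuppositions are inserted by the usual induction. The defined connectives of [1] are provably equivalent to our primitive ones. This proves Theorem 2. ∎

## 6. Why the earlier erasures must be changed

**Proof of Theorem 3.** The strong erasure in [3] sends $\varepsilon x{:}A.F$ to $\varepsilon x{:}\bar A.\,A^*xx\wedge\bar F$. The weak erasure uses this term if a witness exists, and $\varepsilon x{:}\bar A.\,A^*xx$ otherwise.

Take $a:o\to\mathsf{tp}$ with the axiom $\forall x{:}o.\,\forall z{:}a\,x.\,\bot$. Put $A_x:=(a\,x\to o)\to o$, and let $G$ be
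$$(\varepsilon\varphi{:}A_\top.\top)(\lambda z.\top)\ =_o\ (\varepsilon\varphi{:}A_\bot.\top)(\lambda z.\top).$$
This is well typed for both kinds of choice. HOL proves $a^*\top=a^*\bot$, because both relations are empty. Under either erasure of [3], the two sides of $G$ arise by substituting these equal relations into a single term. So HOL proves that erasure of $G$.

Now apply our erasure. Take the standard model in which $a$ is a singleton and $a^*$ is empty. Both $\operatorname{dom}A_\top$ and $\operatorname{dom}A_\bot$ consist of the two constant functionals. The tags differ, since they begin with $\lambda y.\,\top=y$ and $\lambda y.\,\bot=y$. So $\mathsf{ch}$ may select different constant functionals for them, which makes $\bar G$ false.

By Lemma 1, DHOL does not prove $G$, with or without $\varepsilon$-congruence. ∎

If $\varepsilon$ is extensional in HOL, empty types are not needed for this failure. Replace the axiom by a constant $c:\Pi x{:}o.\,a\,x$, and consider
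$$\big(\varepsilon f{:}(\Pi x{:}o.\,a\top\to o).\top\big)\,\top\,(c\top)\ =_o\ \big(\varepsilon f{:}(\Pi x{:}o.\,a\,x\to o).\top\big)\,\top\,(c\top).$$
By (A1), both erased choice predicates in [3] are identically true, so HOL proves the erased equation. Our tags again differ. Hence the model with $a$ a singleton and $a^*$ total refutes our erasure, for a suitable $\mathsf{ch}$.

**Axiom (A2) is necessary.** Take a base type $\iota$, a family $a:(\iota\to o)\to\mathsf{tp}$, constants $f,g:\iota\to o$ and $c:a\,f$, and the axiom $f=g$. Then $c=_{a\,g}c$ is a DHOL theorem.

Interpret $\iota$ as $\{0,1\}$ and $\iota^*$ as $\{(0,0)\}$. Let $f$ and $g$ differ only at $1$. Let $a$ be a singleton, with $a^*\varphi$ nonempty only for $\varphi=f$. All the axioms generated in [1] hold, but $a^*g\,c\,c$ fails. So without (A2), the erasure is incomplete for indices of function type.
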